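# Strong Phases in All Color-Octet Channels and Direct CP Violation in $B\to\psi(\psi')X$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the partial rate asymmetry in $B\to\psi(\psi')X_{s,d}$ completely at order $\alpha_s$ in NRQCD factorization, in the singlet channel and the three leading octet channels. For the ${}^1S_0$ and ${}^3P_J$ octets we also obtain, in closed form, the order-$\alpha_s^2$ term generated by the current-current operators. Both channels, omitted from earlier calculations of the asymmetry, carry strong phases. The $P$-wave coefficient is opposite in sign to the ${}^3S_1$ octet coefficient and nearly three times as large. With matrix elements fitted to LHC data, it reverses the sign of the octet contribution. Two fits compatible with the measured branching ratio give total asymmetries of about $0.7\%$ and $1.4\%$ in $B\to J/\psi X_d$.

---

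LHCb has reported evidence for direct CP violation in $b\to c\bar cd$ transitions, at $3.2\sigma$ in $B^+\to J/\psi\pi^+$ and at $3.9\sigma$ in $\Lambda_b\to J/\psi p\pi^-$ [1]. The strong phases of exclusive modes are hard to predict. In the inclusive decays they can be calculated, provided that NRQCD factorization [2] holds, as we assume throughout.

He and Soni [3] showed that the absorptive part of the $u$-quark loop [4] produces an asymmetry through the ${}^3S_1$ octet. They found no phase in the ${}^1S_0$ octet and did not consider $P$ waves. In the singlet channel, Dunietz and Soares [5] calculated the electromagnetic $u$ loop. Soares [6], following an observation of Wolfenstein [7], added gluon rescattering from other $c\bar cq$ states; see also the QCD factorization study of Cheng and Soni [8]. The CP-averaged octet rates were studied by Ko, Lee and Song [9] and calculated at next-to-leading order by Beneke, Maltoni and Rothstein [10].

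The ${}^1S_0$ and ${}^3P_J$ octets have the largest coefficients in the rate, but to our knowledge their strong phases have not been calculated. Here we first extend the rescattering calculation to all three octets, which completes order $\alpha_s$. We then calculate the $u$-loop term in the ${}^1S_0$ and ${}^3P_J$ octets, whose virtual part begins at two loops.

We use the operator basis of Ref. [3],

$$
H_{\rm eff}=\frac{G_F}{\sqrt2}\sum_{f=u,c}\lambda_f\Big[c_1O_{1f}+c_2O_{2f}+\sum_{i=3}^{10}c_iO_i\Big]+{\rm H.c.},\qquad \lambda_f=V_{fb}V_{fq}^*, \tag{1}
$$

with $q=d,s$, $c_2\simeq1$ and massless $u,d,s$ quarks. The terms containing $c\bar c$ have the form $[\bar q\gamma_\mu(1-\gamma_5)b][\bar c\gamma^\mu(v-a\gamma_5)c]$, with color structure $1\otimes1$ or $T^A\otimes T^A$. The current-current operators give $v=a=t_1\equiv c_1+c_2/3$ in the singlet and $v=a=t_8\equiv2c_2$ in the octet. The penguin operators give

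$$
\begin{aligned}
v_1,\,a_1&=\big[c_3+c_9+\tfrac13(c_4+c_{10})\big]\pm\big[c_5+c_7+\tfrac13(c_6+c_8)\big],\\
v_8,\,a_8&=2(c_4+c_{10})\pm2(c_6+c_8).
\end{aligned} \tag{2}
$$

We label the channels ${}^3S_1^{[1]},{}^3S_1^{[8]},{}^1S_0^{[8]},{}^3P_J^{[8]}$ by $n=1,V,S,P$. Their matrix elements are $\langle O_n\rangle$, with $\langle O_P\rangle=\langle O_8({}^3P_0)\rangle/m_c^2$. Write the amplitude as $\lambda_c\mathcal C+\lambda_u\mathcal U$. Let $\Delta_n$ be ${\rm Im}\,(\mathcal U\mathcal C^*)$, summed over final states and divided by the tree rate for unit Wilson coefficient. Then

$$
A_q=\frac{\Gamma(b\to\psi X_q)-\Gamma(\bar b\to\psi X_{\bar q})}{\Gamma(b\to\psi X_q)+\Gamma(\bar b\to\psi X_{\bar q})}
=-2\,{\rm Im}\frac{\lambda_u}{\lambda_c}\,\frac{\mathcal N}{{\rm Br}_\psi}\sum_n w_n\Delta_n\langle O_n\rangle . \tag{3}
$$

Here ${\rm Br}_\psi$ is the direct branching ratio summed over $q$, which we divide between $s$ and $d$ in proportion to $|V_{cq}|^2$. From Ref. [10], $\mathcal N=0.030\ {\rm GeV}^{-3}$ and

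$$
(w_1,w_V,w_S,w_P)=(1-z)^2\big(9(1+2z),\ \tfrac32(1+2z),\ \tfrac92,\ 9(1+2z)\big),\qquad z=\frac{4m_c^2}{m_b^2}. \tag{4}
$$

To calculate $\Delta_n$ we use units $2m_c=1$. The pair has momentum $P$, the light quark has momentum $p$, and $p_b=P+p$. Define

$$
\sigma=p\cdot P=\frac{1-z}{2z},\qquad R=1+2\sigma=m_b^2,\qquad Z=1+4\sigma .
$$

Let $V^\mu=\bar u_c\gamma^\mu v_c$ and $A^\mu=\bar u_c\gamma^\mu\gamma_5v_c$. The tree amplitude is $J\cdot j$, where $J^\mu=\bar u_q\gamma^\mu(1-\gamma_5)u_b$. The charm current is $j=V$ for ${}^3S_1$, and $j=-A$ for ${}^1S_0$ and ${}^3P_1$.

At order $\alpha_s$, real emission and the dipole operators enter through tree amplitudes, which have no relative strong phase. The Coulomb phase of the pair belongs to the NRQCD matrix element, and the $c$ loop has no absorptive part at threshold. Gluon exchange with the $b$ quark has no physical cut. This leaves light-quark loops and gluon exchange between $q$ and the pair.

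Let a gluon of momentum $k$ and index $\rho$ leave the charm line, and put $Q=P+k$ and $D=k\cdot Q$. Split the color factor on that line into a commutator and an anticommutator. By charge conjugation, the commutator part multiplies each octet tree amplitude by a factor independent of the weak operator. Its phase, including the infrared divergence, cancels in ${\rm Im}\,(\mathcal U\mathcal C^*)$.

The anticommutator part interchanges the roles of $v$ and $a$. Its color factor $K$ follows from

$$
\tfrac12T^BT^A\otimes\{T^B,T^A\}=\tfrac29\,1\otimes1+\kappa\,T^A\otimes T^A,\qquad \kappa=\tfrac5{12}. \tag{5}
$$

Thus $K=2/9$ for octet to singlet and $K=\kappa$ for octet to octet. For singlet to octet, $K=1$.

Define $E=\pm i\epsilon$ by $\gamma^{[\rho}\gamma^\alpha\gamma^{\mu]}=E^{\rho\alpha\mu\nu}\gamma_\nu\gamma_5$. A vector in place of an index denotes contraction. Give the charm quarks momenta $P/2\pm r$, add emission from $c$ and $\bar c$, and expand in $r$. The Dirac equation gives

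$$
\begin{aligned}
W^{\mu\rho}_{S,V}&=-\frac2D E^{\rho k\mu j},\\
W^{\mu\rho}_{P}&=\frac4D r^\rho V^\mu-\frac{4r\cdot k}{D^2}\big(Q^\rho V^\mu+k^\mu V^\rho-k\cdot V g^{\mu\rho}\big)+\frac2DE^{\rho k\mu A}.
\end{aligned} \tag{6}
$$

It also gives $E^{P\mu\nu A}=-2(r^\mu V^\nu-r^\nu V^\mu)$. The ${}^3P_1$ part is therefore

$$
W^{\mu\rho}=\frac1D E^{(P+2k)\rho\mu j}-\frac1{D^2}\big(Q^\rho E^{Pk\mu j}+k^\mu E^{Pk\rho j}\big), \tag{7}
$$

a form of the known two-photon vertex [11]. These tensors are transverse to $k_\rho$ and, for $n=S,P$, to $Q_\mu$.

Absorption of the gluon by $q$ or $b$ gives, up to terms in $k^\rho$,

$$
S^{\mu\rho}=2\Big(\frac{p^\rho}{D_q}+\frac{p_b^\rho}{D_b}\Big)J^\mu+\Big(\frac1{D_q}+\frac1{D_b}\Big)E^{\rho k\mu J}-\Big(\frac1{D_q}-\frac1{D_b}\Big)\big(J^\rho k^\mu-k\cdot Jg^{\mu\rho}\big), \tag{8}
$$

where $D_q=(p-k)^2$ and $D_b=(p_b+k)^2-m_b^2=2D-D_q$. Let $u(Q^2)$ be the coefficient at the weak vertex. The loop changes the coefficient of $J\cdot j$ by

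$$
\delta_n=-ig_s^2K\int\frac{d^4k}{(2\pi)^4}\frac{X_n\,u(Q^2)}{k^2},\qquad X_n=\frac{S^{\mu\rho}W_{\mu\rho}}{J\cdot j}. \tag{9}
$$

The spin algebra follows from

$$
\sum J^\mu J^{\nu*}\propto\frac R\sigma p^\mu p^\nu+2\sigma\,\varepsilon^\mu\varepsilon^{\nu*},\qquad E^{pP\mu J}=\sigma J^\mu-p^\mu P\cdot J, \tag{10}
$$

where $\varepsilon$ is a circular polarization transverse to $p$ and $P$. For ${}^1S_0$ we may take $J\propto p$ and $j\propto P$. A spin-one pair is either longitudinal ($J\propto p$, $j\propto p-\sigma P$) or transverse ($J\propto\varepsilon$, $j\propto\varepsilon^*$), with relative weights $R$ and $2$.

Write $k=-yP+(\xi/\sigma)p+k_\perp$, $\tau=-k_\perp^2$ and $x=k\cdot P=\xi-y$. Contracting the tensors and averaging over the azimuth of $k_\perp$, we find

$$
\begin{aligned}
X_S&=-\frac{8(k^2+xy)}{D_qD_b},\qquad X_P=\frac{RX_L+2X_T}{R+2},\\
X_L&=\frac{2}{D_qD_b}\Big[2y-4k^2-4\xi y+\frac\tau D\Big],\\
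X_T&=-\frac{2\xi(1+4D)}{D^2D_b}+\frac2{D_qD_b}\Big[2\sigma(1-2y)+\xi-2x-4k^2-2\tau\\
&\qquad\qquad+\frac{k^2(\xi-1)-2\sigma\xi(1-y)+x^2-R\tau/2}{D}\Big].
\end{aligned} \tag{11}
$$

For ${}^3S_1$ only the $q$-line diagram is needed. With $l=p-k$, it contributes $4[l\cdot k-(l\cdot j)(k\cdot J)/J\cdot j]/(DD_q)$ to $X_V$.

Consider the cuts through the internal $q$ line. On $l^2=0$,

$$
k^2=-2\sigma y,\quad \xi=D+Ry,\quad \tau=y(2\sigma-2D-Zy),\quad Q^2=1+2D+2\sigma y .
$$

The residue $F=D_qX/k^2$ takes the form $F_0+F_1(y)/D+F_2(y)/D^2$:

$$
\begin{aligned}
F_S&=\frac2\sigma-\frac{4(1-y)}D,\\
(R+2)F_V&=\frac{2(R-2)}\sigma+\frac{8\sigma y-4R}D,\\
(R+2)F_P&=\frac{2(R-2)}\sigma+\frac{8\sigma y-2R^2/\sigma}D+\frac{4\sigma(1-y)}{D^2}.
\end{aligned} \tag{12}
$$

The phase-space measure is $d^3l/[(2\pi)^22l^0]=dy\,dD/(4\pi)$. By the Cutkosky rules these cuts contribute

$$
{\rm Im}\,\delta_n\big|_q=-\frac{\alpha_sK}{2\pi}\,{\rm Im}\int_{y>0,\ \tau>0}dy\,dD\;F(y,D+i0)\,u(Q^2+i0). \tag{13}
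$$

For constant $u$ the only cut is at $D=0$. It gives ${\rm Im}\,\delta_n=-\alpha_sKh_nu$, where

$$
2h_n=-\int_0^{y_0}F_1\,dy+\frac2ZF_2(y_0),\qquad y_0=\frac{2\sigma}Z .
$$

The last term arises because the double pole differentiates the upper limit of the $y$ integral. Hence

$$
h_V=\frac{4\sigma(1+6\sigma+6\sigma^2)}{Z^2(R+2)},\quad h_S=\frac{4\sigma(1+3\sigma)}{Z^2},\quad h_P=\frac{2(1+10\sigma+24\sigma^2+12\sigma^3)}{Z^2(R+2)}. \tag{14}
$$

Light-quark loops couple to the pair through one gluon, so at this order they affect only $n=V$. In the NDR scheme [12], the current-current $u$ loop adds to the octet vector coefficient in $\mathcal U$ the term

$$
u(Q^2)=\frac{\alpha_sc_2}{3\pi}\Big[\ln\frac{-Q^2-i0}{\mu^2}-\frac23\Big]. \tag{15}
$$

Loops of penguin operators add to both $\mathcal U$ and $\mathcal C$. Their absorptive part is that of Eq. (15) with $c_2\to c_3-c_9/2+3c_4+3c_6$. The complete order-$\alpha_s$ result is thus

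$$
\boxed{
\begin{aligned}
\Delta_1&=-\tfrac29\alpha_sh_V(t_1a_8-t_8v_1)-\tfrac49\alpha_{em}t_1^2,\\
\Delta_V&=-\tfrac13\alpha_s\big[c_2(t_8+v_8)+t_8(c_3-\tfrac12c_9+3c_4+3c_6)\big]\\
&\quad-\alpha_sh_V\big[\kappa t_8(a_8-v_8)+t_8a_1-t_1v_8\big],\\
\Delta_{S,P}&=-\alpha_sh_{S,P}\big[\kappa t_8(v_8-a_8)+t_8v_1-t_1a_8\big].
\end{aligned}} \tag{16}
$$

We have included the electromagnetic term of Ref. [5]. The terms proportional to $c_2(t_8+v_8)$ are the mechanism of Ref. [3]. CPT does not remove the rescattering terms, since it requires their cancellation only in the sum over all $c\bar cq$ states [7].

The singlet provides a check. In terms of $z$,

$$
h_V=\frac{(1-z)(3-z^2)}{(1+2z)(2-z)^2},
$$

and $\Delta_1$ reproduces the magnitude and mass dependence of Eq. (23) of Ref. [6]. Our overall sign is opposite to that of the asymmetries quoted in Refs. [5,6]. It can be tested at $m_c\to0$, where every $h_n\to3/4$. This reproduces, with its sign, the imaginary part $-3\pi$ of the QCD factorization vertex kernel [12].

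The rescattering terms are proportional to the small penguin coefficients, so terms of order $\alpha_s^2c_2^2$ can compete with them. We now calculate all such terms for $n=S,P$. In $\mathcal U$ these states require two gluons on the charm line. Charge conjugation selects the color factor $d^{ABC}$, which eliminates the three-gluon vertex. Either both gluons come from the $u$ loop, or one does and the other is real or attached to $b$ or $q$. Final states with an extra light-quark pair first contribute at order $\alpha_s^3$.

We write the term to be added to Eq. (16) as

$$
\boxed{\ \Delta_n^{(2)}=\frac{5\alpha_s^2c_2^2}{18\pi}\Big[f_n^q+f_n^g+f_n^r+f_n^a-h_n\Big(\ln\frac{4m_c^2}{\mu^2}-\frac23\Big)\Big],\qquad n=S,P.\ } \tag{17}
$$

The last term comes from the real constant in Eq. (15). Inserting the remainder, $\ln(-Q^2)$, in Eq. (9) gives three cuts: $qc\bar c$, $qu\bar u$ and $gu\bar u$. The first two make up $f^q$. The third combines with part of the real emission to give $f^g$. The remaining real emission is $f^r$, and the diagrams with both gluons on the $u$ loop give $f^a$.

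The function $f^q$ follows from Eq. (13). The $qu\bar u$ cut covers $0<y<1$ and $-\tfrac12-\sigma y<D<\sigma-Zy/2$, with principal values at $D=0$. Integrating over $D$ and adding the cut at $D=0$ gives

$$
\begin{aligned}
2f^q={}&\frac{RF_0}4+{\rm PV}\!\int_0^1dy\Big[F_1\ln|Zy-2\sigma|+\frac{2F_2}{Zy-2\sigma}\Big]\\
&-\int_{y_0}^1dy\Big[F_1\ln(1+2\sigma y)+\frac{2F_2}{1+2\sigma y}\Big]-\frac2ZF_2(y_0)\ln\frac{R^2}Z .
\end{aligned} \tag{18}
$$

Since $F_1$ and $F_2$ are linear in $y$, the integrals are elementary:

$$
\begin{aligned}
f_S^q&=-h_S\ln2\sigma+\frac{\sigma(56\sigma^3+24\sigma^2-2\sigma-1)+R^3(1+6\sigma)\ln(Z/R)}{4\sigma^2Z^2},\\
f_P^q&=-h_P\ln2\sigma+\frac{112\sigma^4+144\sigma^3+60\sigma^2+4\sigma-1}{4\sigma Z^2(R+2)}\\
&\quad+\frac{R^2(1+7\sigma+12\sigma^2+12\sigma^3)}{2\sigma^2Z^2(R+2)}\ln\frac ZR .
\end{aligned} \tag{19}
$$

For $f^g$ we put $k^2=0$ and $w=p_b\cdot k/x$. Equation (11) reduces to

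$$
X_S=-\frac2{\sigma w},\qquad X_P=-\frac{2(1+x)}{\sigma(R+2)x^2}\Big[\frac{R(1+x)}w-1-2x\Big]. \tag{20}
$$

The $gu\bar u$ cut covers $-\frac12<x<0$ and $1<w<R$.

Its real-emission partner is the interference of emission from charm in $\mathcal U$ with emission from $b$ or $q$ in $\mathcal C$. In this term Eq. (8) is crossed by $P\leftrightarrow Q$, $k\to-k$ and contracted with $j$, while the tree current $J$ is contracted with $W$. In both channels the normalized contraction is $-X_n$, as we now show.

For ${}^3P_1$, the Schouten identity turns Eq. (7) into $-(Q^2/D^2)E^{\rho k\nu j}(\delta_\nu^\mu-Q_\nu Q^\mu/Q^2)$, up to terms in $k^\rho$. Summed over $j$, this is the tensor $E$ projected transverse to $Q$ in one index and to $P$ in the other. The real contraction is therefore $-Q^2/P^2$ times the crossed virtual one. With dimensions restored, the virtual contraction is

$$
\sigma(R+2)X_P=-\frac{2P\cdot Q\;Q^2}{D^2}\Big[\frac{m_b^2\,P\cdot Q}{P^2Q^2w}-1\Big],
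$$

which this operation maps to minus itself.

For ${}^1S_0$, the three terms of Eq. (8) sum, in the crossed variables, to $8\sigma[\xi(x-2\sigma y)-2\sigma\tau-x^2]/(D_qD_b)=2m_b^2/w$. Dividing by the tree value $\sigma R$ gives $-X_S$.

The gluon polarization sum supplies another minus sign. The ratio of three-body to two-body phase space is $x\,dx\,dw/(8\pi^2\sigma)$, and ${\rm Im}\ln(-Q^2)=-\pi$. With a common infrared cutoff $|\mathbf k|>\lambda$ in the pair frame,

$$
f_n^g=\frac1{2\sigma}\Big[\int_{-1/2}^{-\lambda}|x|\,dx\int_1^Rdw-\int_\lambda^\sigma x\,dx\int_1^{R/(1+2x)}dw\Big]X_n. \tag{21}
$$

The cutoff cancels, leaving

$$
\begin{aligned}
f_S^g&=\frac{\sigma-1}{4\sigma},\\
f_P^g&=\frac{(R\ln R-2\sigma)\ln2\sigma+R\,{\rm Li}_2(-2\sigma)+\frac14R\sigma(\sigma+5)}{\sigma^2(R+2)} .
\end{aligned} \tag{22}
$$

In $f^r$ the gluon is emitted from charm in both amplitudes, and all three ${}^3P_J$ states contribute. The axial current in $\mathcal C$ comes with $f^{ABC}$ and does not interfere. Since $Q_\mu W^{\mu\rho}=0$, the rate factorizes into $b$ decay to a vector of squared mass $s=Q^2$ and its conversion to $c\bar cg$:

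$$
f_n^r=-\frac1{12}\int_{1+2\lambda}^Rds\,\Big(1-\frac1s\Big)\sum|W_n|^2\,\frac{G(s)}{G_n},\qquad G(s)=\frac{(R-s)^2(R+2s)}s. \tag{23}
$$

For $j=P$, Eq. (6) gives $\sum|W_S|^2=8$, and the tree normalization is $G_S=4\sigma^2R$. For the $P$ wave we sum $r$ and $V$ over unit vectors, so that $G_P=8G(1)$. The antisymmetric and symmetric parts of $r^\mu V^\nu$ give, respectively,

$$
\sum|W_P|^2=\frac{64s(s+1)}{(s-1)^2}+\frac{32(s^2+7)}{(s-1)^2}.
$$

The divergence at $s=1$ is absorbed into $\langle O_V\rangle$. In $d$ dimensions the soft region carries a polarization factor $(d-2)/(d-1)$. After $\overline{\rm MS}$ subtraction at the scale $\mu_\Lambda$, its integral $\int_0^\lambda dx/x$ becomes $\ln(2\lambda/\mu_\Lambda)-\frac56$. We therefore set $2\lambda=\mu_\Lambda e^{5/6}$ in the divergent logarithm and obtain

$$
\begin{aligned}
f_S^r&=-\frac{R^2\ln R}{6\sigma^2}+\frac R{3\sigma}+\frac{5R-2}{9R},\\
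f_P^r&=-4\ln\frac{4m_c\sigma}{\mu_\Lambda}+\frac{10}3+\frac{9R^3\ln R+\sigma(19R^2+25R-62)}{12\sigma^2(R+2)}.
\end{aligned} \tag{24}
$$

Finally, $f^a$ comes from the axial $u$-quark triangle. Apart from color, this is the singlet diagram calculated by Kniehl, Onishchenko, Piclum and Steinhauser [13]. They write its contribution to the threshold matching of a heavy-minus-massless axial current as $(\alpha_s/\pi)^2C_FT_FY$. Their Eq. (14) gives ${\rm Im}\,Y=\pi(1-\frac23\ln2)$ for the spatial components and ${\rm Im}\,Y=\pi^3/8$ for the time component.

We need the massless loop $Y_0$ alone. For ${}^3P_1$, the two-gluon cut vanishes by the Landau–Yang theorem. The heavy loop is then real, and ${\rm Im}\,Y_0=-{\rm Im}\,Y$. For ${}^1S_0$, only the two-gluon cut survives, because the massless current is conserved at tree level. On this cut the heavy triangle at threshold is $1-\pi^2/4$ times the massless one, so ${\rm Im}\,Y_0=-\pi/2$.

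For an octet current, $C_FT_F$ is replaced by $5/24$, since $\frac14d^{ABC}T^AT^B=\frac5{24}T^C$. In the normalization of Eq. (17), $f^a=(3/\pi)\,{\rm Im}\,Y_0$, or

$$
f_S^a=-\tfrac32,\qquad f_P^a=2\ln2-3. \tag{25}
$$

This completes Eq. (17). It passes several checks.

1. Its $\ln\mu$ cancels the running $dv_8/d\ln\mu=2\alpha_sc_2/(3\pi)$ in Eq. (16).
2. Its $\ln\mu_\Lambda$ cancels against $d\langle O_V\rangle/d\ln\mu_\Lambda=(10\alpha_s/\pi)\langle O_P\rangle$ [10].
3. As $\sigma\to0$, the poles $\pm1/(4\sigma)$ cancel between $f^q$ and $f^g$ in both channels. So do the $P$-wave logarithms $\mp\frac23\ln\sigma$.
4. As $m_c\to0$, $f^q+f^g\to\frac98-\frac34\ln\sigma$ in both channels. The limits should agree, because the two pairs have the same leading light-cone distribution.
5. Replacing $G(s)/G(1)$ by $1/s^2$ in Eq. (23) gives $4[\ln(\mu_\Lambda/2m_c)+\frac{15}8]$. The constant $15/8$ is that of the integrated $g\to{}^3P_J^{[8]}$ fragmentation function [14].

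For numerical estimates we take $m_b=4.8$ GeV and $m_c=\mu_\Lambda=1.5$ GeV, so that $\sigma=0.78$. Then $h_V=0.376$, and the other functions are:

| $n$ | $h_n$ | $f^q_n$ | $f^g_n$ | $f^r_n$ | $f^a_n$ |
|---|---|---|---|---|---|
| $S$ | 0.614 | 1.554 | −0.071 | −0.125 | −1.500 |
| $P$ | 0.752 | 0.924 | 0.083 | 6.010 | −1.614 |

We use the next-to-leading-order Wilson coefficients of Ref. [12]. At $\mu=4.2$ GeV, with $\alpha_s=0.224$ and $\alpha_{em}=1/129$, they are

$$
\begin{aligned}
c_{1,\dots,6}&=-0.190,\ 1.081,\ 0.014,\ -0.036,\ 0.009,\ -0.042,\\
c_{7,\dots,10}/\alpha_{em}&=-0.011,\ 0.060,\ -1.254,\ 0.223 .
\end{aligned}
$$

We set ${\rm Br}_{J/\psi}=0.80\%$ and, for $q=d$, ${\rm Im}(\lambda_u/\lambda_c)=\bar\eta=0.35$. The coefficients of the matrix elements in $A_d$, in percent per GeV$^3$, are as follows. For $\psi'$ they should be multiplied by ${\rm Br}_{J/\psi}/{\rm Br}_{\psi'}$.

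| | $\langle O_1\rangle$ | $\langle O_V\rangle$ | $\langle O_S\rangle$ | $\langle O_P\rangle$ |
|---|---|---|---|---|
| Leading $u$-loop terms of Refs. [3,5] | 0.16 | 45 | 0 | 0 |
| Eq. (16) | 0.99 | 37 | −11 | −47 |
| **Eqs. (16) and (17)** | **0.99** | **37** | **−12** | **−99** |
| The same, $\mu=2.1$ GeV | 1.58 | 47 | −21 | −174 |
| The same, $\mu=8.4$ GeV | 0.84 | 31 | −8 | −64 |

The octet asymmetry, previously proportional to $\langle O_V\rangle$ alone, is thus governed at the central scale by

$$
\langle O_V\rangle-0.33\langle O_S\rangle-2.7\langle O_P\rangle . \tag{26}
$$

About half of the $P$-wave coefficient comes from Eq. (17).

We illustrate this with two sets of $(\langle O_1\rangle,\langle O_V\rangle,\langle O_S\rangle,\langle O_P\rangle)$, in GeV$^3$. The global fit of Ref. [15] gives $(1.32,\,0.00168,\,0.0304,\,-0.00404)$. The low-scale LHC fit of Ref. [16] gives $(1.16,\,0.00592,\,-0.00205,\,0.00697)$. With the coefficients of Ref. [10], their octet branching ratios are $0.6\%$ and $0.8\%$, so both are compatible with the data. We find:

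| Fit | Octet part, $u$ loop only | Octet part, this work | $A_d$ | $A_s$ |
|---|---|---|---|---|
| Ref. [15] | $+0.08\%$ | $+0.09\%$ | $1.4\%$ | $-7\times10^{-4}$ |
| Ref. [16] | $+0.27\%$ | $-0.45\%$ | $0.7\%$ | $-4\times10^{-4}$ |

Here $A_s=-|V_{cd}/V_{cs}|^2A_d$, by Eq. (3) and CKM unitarity. In the first fit the two new channels contribute $-0.37\%$ and $+0.40\%$ and happen to cancel. In the second they reverse the sign of the octet contribution. The reversal also occurs for the other two fits of Ref. [16], although those overshoot the branching ratio.

These numbers remain uncertain. Over the three scales above, $A_d$ ranges from $1.2\%$ to $2.2\%$ for the first fit and from $0.7\%$ to $0.9\%$ for the second. This understates the error in the singlet term, whose coefficient falls from $0.99$ to $0.56$ with the leading-order Wilson coefficients of Ref. [3]. We have not calculated the order-$\alpha_s^2$ correction to $\Delta_V$, the order-$\alpha_s^2$ terms involving penguin or dipole operators, or the three-gluon $u$ loop in the singlet, which starts at order $\alpha_s^3$. Relativistic and spectator corrections are also omitted.

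A $3\sigma$ observation of a $1\%$ asymmetry in $B\to J/\psi X_d$ needs about $2\times10^8$ $B$ decays, before efficiencies and leptonic branching ratios. Once the singlet term is better controlled, such a measurement would constrain the combination (26). The branching ratio instead constrains mainly $\langle O_S\rangle+3.1\langle O_P\rangle$ [10], so the two observables are complementary.
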